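\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathbf A}
\newcommand{\cB}{\mathbf B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\roll}{roll}
\DeclareMathOperator{\dv}{div}

\title[Steklov and Laplacian spectra under lower curvature bounds]{Optimal comparison of the Steklov and Laplacian spectra under lower curvature bounds}
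\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_k$ be the Steklov eigenvalues of a compact Riemannian manifold of dimension $n+1$, and let $\lambda_k$ be the Laplace eigenvalues of its boundary. Colbois, Girouard and Hassannezhad bounded $|\sigma_k-\sqrt{\lambda_k}|$ in terms of the rolling radius and of two-sided bounds on the sectional and principal curvatures. We show that the upper curvature bounds are unnecessary. Given lower bounds on the rolling radius and on the radial and principal curvatures, we prove inequalities $F_-(\lambda_k)\le\sigma_k\le F_+(\lambda_k)$ which, for $n\geq2$, are optimal at every positive value of $\lambda_k$. The difference $|\sigma_k-\sqrt{\lambda_k}|$ stays bounded under lower bounds on the $(n-1)$-Ricci curvature and on the mean curvature. With the Ricci curvature it does not, contrary to a statement in the literature. In that case we bound it by $c\lambda_k^{1/4}+C$, where both the exponent and the constant $c$ are optimal.
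\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected smooth Riemannian manifold of dimension $n+1\ge2$ with boundary $\Sigma\neq\emptyset$ and outward unit normal $\mathbf n$. A number $\sigma$ is a Steklov eigenvalue of $M$ if the problem
\[
\Delta u=0\ \text{ in }M,\qquad \partial u/\partial\mathbf n=\sigma u\ \text{ on }\Sigma
\]
has a nonzero solution. We list these eigenvalues with multiplicity as $0=\sigma_1<\sigma_2\le\cdots$, and those of the nonnegative Laplacian $\Delta_\Sigma$ of the boundary as $0=\lambda_1\le\lambda_2\le\cdots$. A recent survey is \cite{CGGS}.

\subsection{The Dirichlet-to-Neumann map and the boundary Laplacian}
The $\sigma_k$ form the spectrum of the Dirichlet-to-Neumann map $D$, which sends a function on $\Sigma$ to the normal derivative of its harmonic extension. Since $D$ and $\sqrt{\Delta_\Sigma}$ have the same principal symbol, one expects $\sigma_k$ to be close to $\sqrt{\lambda_k}$. Colbois, Girouard and Hassannezhad \cite[Theorem 3]{CGH} proved that for all $k$
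\begin{equation}\label{eq:CGH}
\lambda_k\le\sigma_k^2+\cA\sigma_k,\qquad \sigma_k\le\cB+\sqrt{\cB^2+\lambda_k},
\end{equation}
so that $|\sigma_k-\sqrt{\lambda_k}|\le\max\{\cA,2\cB\}$. They assume a lower bound on the rolling radius, and upper and lower bounds on both the sectional curvature near $\Sigma$ and the principal curvatures of $\Sigma$. We ask which of these curvature bounds are needed, and what the best inequalities are.

\subsection{Main results}
Let $t$ be the distance to $\Sigma$, let $M_h=\{t<h\}$, and put $\nu=\nabla t$. The eigenvalues of the operator $R_\nu=R(\cdot,\nu)\nu$ on $\nu^\perp$ are sectional curvatures of planes containing $\nu$, and we call them \emph{radial curvatures}. Euclidean balls have positive principal curvatures, and the mean curvature $H$ is the average of the principal curvatures.

Fix $h>0$ and $\alpha,\kappa\in\R$. Let $\phi$ and $\psi$ be the solutions of $j''+\alpha j=0$ with
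\[
\phi(0)=1,\quad\phi'(0)=-\kappa,\qquad\qquad\psi(0)=1,\quad\psi(h)=0 .
\]
We assume that $\phi>0$ on $[0,h)$, since otherwise all the classes below are empty (Lemma \ref{lem:riccati}). Then $\alpha h^2<\pi^2$, so $\psi$ exists and is positive on $[0,h)$. Set
\[
\Theta=\phi'(0)-\psi'(0)=-\phi(h)\psi'(h)\ge0,\qquad
\omega=\max\bigl\{-\kappa,\sqrt{\max\{0,-\alpha\}}\bigr\}.
\]
For instance, $\Theta=1/h-\kappa$ when $\alpha=0$. Let $\M=\M(n,\alpha,\kappa,h)$ be the class of manifolds such that:
\begin{itemize}
\item[(H1)] the rolling radius satisfies $\roll(M)\ge h$;
\item[(H2)] the radial curvatures are at least $\alpha$ on $M_h$;
\item[(H3)] the principal curvatures of $\Sigma$ are at least $\kappa$.
\end{itemize}
Introduce the weights
\[
(p_+,q_+)=\Bigl(\phi^n,\frac{\phi^{n-1}}{\psi}\Bigr),\qquad (p_-,q_-)=\Bigl(\psi^n,\frac{\psi^{n-1}}{\phi}\Bigr),
\]
and for $\lambda\ge0$ define
\begin{equation}\label{eq:defF}
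F_\pm(\lambda)=\inf_w\int_0^h\bigl(p_\pm w'^2+\lambda q_\pm w^2\bigr)\,dt,
\end{equation}
where $w$ runs over the Lipschitz functions with $w(0)=1$ which vanish near $h$.

\begin{theorem}\label{thm:main}
Every $M\in\M$ satisfies $F_-(\Delta_\Sigma)\le D\le F_+(\Delta_\Sigma)$ in the sense of quadratic forms. In particular, for all $k$,
\begin{equation}\label{eq:main}
F_-(\lambda_k)\le\sigma_k\le F_+(\lambda_k).
\end{equation}
If $n\ge2$ and $\Theta>0$, both bounds are optimal at every $\lambda>0$: among the manifolds in $\M$ with $\lambda_2=\lambda$, the infimum of $\sigma_2$ is $F_-(\lambda)$ and the supremum is $F_+(\lambda)$.
\end{theorem}

When $\Theta=0$ we have $F_-=F_+$, so \eqref{eq:main} consists of equalities. This is the case for geodesic balls in space forms. Estimating $F_\pm$ gives \eqref{eq:CGH} without any upper curvature bound.

\begin{corollary}\label{cor:explicit}
Every $M\in\M$ satisfies \eqref{eq:CGH} with
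\[
\cA=n\Bigl(\frac1h+\omega\Bigr),\qquad 2\cB=\frac1h+n\omega .
\]
Moreover $-\cA/2\le D-\sqrt{\Delta_\Sigma}\le2\cB$. If $M_1,M_2\in\M$ have isometric boundaries, then $|\sigma_k(M_1)-\sigma_k(M_2)|\le\cA/2+2\cB$ for all $k$.
\end{corollary}

Next we weaken the lower bounds. Let $\M'=\M'(n,\alpha,\kappa,h)$ be the class defined by (H1) and
\begin{itemize}
\item[(H2$'$)] $\Ric(\nu,\nu)\ge n\alpha$ on $M_h$;
\item[(H3$'$)] $H\ge\kappa$ on $\Sigma$.
\end{itemize}
Hypothesis (H2$'$) bounds the sum of all $n$ radial curvatures. A bound on the sums of $n-1$ of them, which is a radial form of the $(n-1)$-Ricci curvature condition, is enough for a uniform estimate.

\begin{theorem}\label{thm:inter}
Let $n\ge2$. Assume \textup{(H1)} and \textup{(H3$'$)}, and suppose that on $M_h$ the sum of any $n-1$ radial curvatures is at least $(n-1)\alpha$. Then for all $k$
\[
|\sigma_k-\sqrt{\lambda_k}|\le\|D-\sqrt{\Delta_\Sigma}\|_{L^2\to L^2}\le4n^2\Bigl(\frac1h+\omega\Bigr).
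\]
\end{theorem}

For the Ricci curvature itself the answer is different.

\begin{theorem}\label{thm:ricci}
There is a constant $C=C(n,\alpha,\kappa,h)$ such that every $M\in\M'$ satisfies, for all $k$,
\[
|\sigma_k-\sqrt{\lambda_k}|\le\tfrac12\sqrt{(n-1)\Theta}\;\lambda_k^{1/4}+C .
\]
\end{theorem}

Neither the exponent nor its coefficient can be lowered, on either side.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $\Theta>0$ and $0<c<\frac12\sqrt{(n-1)\Theta}$. For each choice of sign there are an index $k$ and a sequence of manifolds in $\M'$ along which $\lambda_k\to\infty$ and
\[
\pm\bigl(\sigma_k-\sqrt{\lambda_k}\bigr)\ge c\,\lambda_k^{1/4}.
\]
Their boundaries are round spheres with all principal curvatures equal to $\kappa$. If $n\ge3$, or if $n=2$ and $c$ is small enough, they satisfy $\Ric\ge n\alpha$ on $M_h$ in all directions.
\end{theorem}

The uniform bound fails even under much stronger Ricci hypotheses.

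\begin{theorem}\label{thm:counter}
In each of the following cases there are indices $k,k'$ and a sequence of metrics with rolling radius at least $1$ along which
\[
\sigma_k-\sqrt{\lambda_k}\to-\infty,\qquad\sigma_{k'}-\sqrt{\lambda_{k'}}\to+\infty .
\]
\begin{enumerate}
\item $n\ge2$, $M$ is a ball, $\Ric\ge0$ on $M$, and $\Sigma$ is totally geodesic. Here one can take $k=2$ and $k'=n+2$.
\item $n\ge3$, $M=[0,1]\times\T^n$, $\Ric\equiv0$ on $M$, and $|H|\le1$.
\end{enumerate}
\end{theorem}

\subsection{Discussion and previous results}
Inequalities of the form \eqref{eq:CGH} are due to Provenzano and Stubbe \cite{PS} for Euclidean domains, and to Xiong \cite{Xi} for convex domains under sign conditions on the curvature. Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP} traced the method back to H\"ormander and extended it to $C^{1,1}$ boundaries. All these proofs rest on a Pohozaev identity. To our knowledge, \cite[Theorem 3]{CGH} has remained the most general result with geometric control of the constants; see the recent account in \cite{CCH}.

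We compare Dirichlet energies directly, with different weights on the normal and tangential parts. Comparison with product or rotationally symmetric collars is a familiar tool, see for instance \cite{CEG,CGG}, and the volume density along normal geodesics is used in \cite{CCH}. The lower bound in Theorem \ref{thm:ricci} uses a form of Thomson's dual principle. Two geometric ingredients are also classical in spirit. A Riccati solution which does not blow up is bounded on both sides, as in Green \cite{Gr}. A lower Ricci bound controls the Hessian of a distance function in $L^2$ along minimizing geodesics, as in \cite{Br,DW,CN}. The metrics in Theorem \ref{thm:counter}(2) belong to the semi-flat family of \cite{GSVY}.

\begin{rem}
Theorem 4 of \cite{CGH} asserts the second inequality of \eqref{eq:CGH}, with $\cB=\cB(n,\alpha,\kappa,h)$, under lower bounds on the rolling radius, the Ricci curvature and the mean curvature. Theorem \ref{thm:counter}(1) shows that this is false for $n\ge2$. The proof, through Lemma 25 there, uses the inequality $\rho_n\le1$ of Lemma 22, which was derived from the upper curvature bounds. The main theorem of \cite{CGH} is not affected. Theorems \ref{thm:inter} and \ref{thm:ricci} are two valid replacements.
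\end{rem}

\begin{rem}
Some questions remain open. The optimality in Theorem \ref{thm:main} refers to the class $\M$, where only radial curvatures are constrained. We do not determine the optimal functions when all sectional curvatures are bounded, or when $n=1$. For $n=2$ we do not determine the best coefficient of $\lambda_k^{1/4}$ under a Ricci bound in all directions. Finally, for $n\ge3$ we do not know whether the uniform bound holds if (H1) is combined with two-sided bounds on both the Ricci tensor and the second fundamental form. By Theorem \ref{thm:counter}, neither of these two upper bounds is enough on its own.
\end{rem}

\subsection{Signed curvature and convexity}
When $\alpha=\kappa=0$, the optimal functions are ratios of modified Bessel functions $I_m$.

\begin{corollary}\label{cor:bessel}
Suppose that $\roll(M)\ge h$, that the radial curvatures are nonnegative on $M_h$, and that $\Sigma$ is convex. Then, whenever $\lambda_k>0$,
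\[
\sqrt{\lambda_k}\;\frac{I_n(2h\sqrt{\lambda_k})}{I_{n-1}(2h\sqrt{\lambda_k})}\le\sigma_k\le\sqrt{\lambda_k}\;\frac{I_0(2h\sqrt{\lambda_k})}{I_1(2h\sqrt{\lambda_k})}.
\]
\end{corollary}

This applies to smooth convex Euclidean domains, where $1/h$ can be taken to be the largest principal curvature. For large $\lambda_k$ it places $\sigma_k-\sqrt{\lambda_k}$ in $[-\frac{2n-1}{4h},\frac1{4h}]$ up to $o(1)$. The constants of \cite[Theorem 9]{CGH} give $[-\frac n{2h},\frac1{2h}]$.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the estimates for parallel hypersurfaces, and Section \ref{sec:sep} turns such estimates into spectral inequalities. The inequalities stated above are proved in Sections \ref{sec:proof} and \ref{sec:signed}. Section \ref{sec:examples} proves the optimality in Theorem \ref{thm:main}, and Theorems \ref{thm:sharp} and \ref{thm:counter}. Three lemmas on ordinary differential equations are proved in the appendix.

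\section{Preliminaries from Riemannian geometry}\label{sec:prelim}

\subsection{Rolling radius and normal coordinates}
The rolling radius is the distance from $\Sigma$ to its cut locus. Under (H1), the normal exponential map identifies $M_h$ with $[0,h)\times\Sigma$, and $g=dt^2+g_t$. Conversely, a manifold with a collar $[0,h]\times\Sigma$ on which the metric has this form satisfies (H1).

Let $S=\frac12g_t^{-1}\partial_tg_t$ be the shape operator of the level sets of $t$. The principal curvatures of $\Sigma$ are the eigenvalues of $-S$ at $t=0$. A prime denotes differentiation along normal geodesics. We use the Riccati, Codazzi and Gauss equations in the form
\begin{gather}
S'+S^2+R_\nu=0,\label{eq:riccati}\\
\Ric(\nu,\cdot)|_{\nu^\perp}=\dv_{g_t}S-d\tr S,\qquad
\Ric|_{\nu^\perp}=\Ric_{g_t}-S'-(\tr S)S .\label{eq:gauss}
\end{gather}
Write $dV_{g_t}=\theta\,dV$, where $dV$ is the volume element of $\Sigma$, and let $|\cdot|_t$ be the norm of $g_t$. For a fixed nonzero covector $\xi$ and a fixed nonzero vector $X$ on $\Sigma$,
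\begin{equation}\label{eq:logder}
\begin{gathered}
(\log\theta)'=\tr S,\\
(\log|\xi|_t^2)'=-2\frac{g_t(S\xi^\sharp,\xi^\sharp)}{|\xi|_t^2},\qquad
(\log|X|_t^2)'=2\frac{g_t(SX,X)}{|X|_t^2}.
\end{gathered}
\end{equation}
If $d_\Sigma$ denotes the differential in the $\Sigma$ variables, then for $\ell<h$
\begin{equation}\label{eq:energy}
\int_{M_\ell}|\nabla u|^2=\int_0^\ell\!\!\int_\Sigma\bigl(u_t^2+|d_\Sigma u|_t^2\bigr)\,\theta\,dV\,dt .
\end{equation}

\subsection{The principal curvatures of parallel hypersurfaces}
Put $a=\phi'/\phi$ and $b=\psi'/\psi$. Both solve $y'+y^2+\alpha=0$. The next lemma is a standard Riccati comparison (compare \cite{EH,Gr}). Its second part needs no initial condition, and it takes the place of the upper curvature bounds.

\begin{lemma}\label{lem:riccati}
Let $y\in C^1([0,h))$ satisfy $y'+y^2+\alpha\le0$.
\begin{enumerate}
\item If $y(0)\le-\kappa$, then necessarily $\phi>0$ on $[0,h)$, and $y\le a$.
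\item If $\alpha h^2<\pi^2$, then $y\ge b$.
\end{enumerate}
\end{lemma}

We have $\alpha\ge-\omega^2$ and $\kappa\ge-\omega$. Applying the lemma with the parameters $(-\omega^2,-\omega)$ to $y=a$ and to $y=b$ gives $a\le\omega$ and $-b\le\omega+(h-t)^{-1}$. Hence, for $\ell<h$ and $\chi(t)=1-t/\ell$,
\begin{equation}\label{eq:ab}
\chi a\le\omega,\qquad-\chi b\le\omega+1/\ell\qquad\text{on }[0,\ell].
\end{equation}

\begin{lemma}\label{lem:shape}
Let $S^\circ$ be the trace-free part of $S$. The following hold on $M_h$.
\begin{enumerate}
\item If $M\in\M$, then $b\le S\le a$.
\item If $M\in\M'$, then $nb\le\tr S\le na$, and along each normal geodesic
\[
\int_0^h\psi^2|S^\circ|^2\,dt\le n\Theta .
\]
\item Under the hypotheses of Theorem \ref{thm:inter}, $M\in\M'$ and
\[
2(n-1)b-na\le\tr S-2S\le n(2n-3)a-2(n-1)^2b .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset\nu^\perp$ be a parallel field of $m$-planes along a normal geodesic, with $\tr_VR_\nu\ge m\alpha$. Put $y=\frac1m\tr_VS$. The Cauchy--Schwarz inequality gives $\tr_VS^2\ge my^2$, so $y'+y^2+\alpha\le0$ by \eqref{eq:riccati}. Lemma \ref{lem:riccati} with $m=1$ proves (1), and with $m=n$ it proves the first part of (2).

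For $m=n$ we have more precisely $y'+y^2+\alpha\le-|S^\circ|^2/n$. Since $y\ge b$, we have $y^2-b^2\ge2b(y-b)$. Therefore
\[
\bigl(\psi^2(y-b)\bigr)'=\psi^2\bigl(y'-b'+2b(y-b)\bigr)\le-\psi^2|S^\circ|^2/n .
\]
Integrating, and using $y\ge b$ and $y(0)-b(0)\le\Theta$, completes (2).

In (3), averaging the hypothesis gives (H2$'$). Let $s_1,\dots,s_n$ be the eigenvalues of $S$, in any order. The case $m=n-1$ gives $\tr S-s_i\ge(n-1)b$ for each $i$. Thus
\[
\tr S-2s_1=2(\tr S-s_1)-\tr S\ge2(n-1)b-na .
\]
Summing over $i\ne1$ gives $(n-2)\tr S+s_1\ge(n-1)^2b$. Hence
\[
\tr S-2s_1\le(2n-3)\tr S-2(n-1)^2b,
\]
and we conclude with $\tr S\le na$.
\end{proof}

\section{Separation of variables and its application}\label{sec:sep}

\subsection{Problems in dimension one}
A \emph{pair of weights} is a pair $(p,q)$ of smooth positive functions on $[0,h)$ with $p(0)=q(0)=1$. For $0<\ell<h$ and $\lambda\ge0$, consider
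\[
\int_0^\ell\bigl(pw'^2+\lambda qw^2\bigr)\,dt .
\]
Let $F^N_\ell[p,q](\lambda)$ be its minimum subject to $w(0)=1$, and let $F^D_\ell[p,q](\lambda)$ be its minimum subject to $w(0)=1$ and $w(\ell)=0$. Both are nondecreasing in $\lambda$. As $\ell$ increases, $F^N_\ell$ increases and $F_\ell^D$ decreases. By definition, $F_\pm=\lim_{\ell\to h}F^D_\ell[p_\pm,q_\pm]$.

\begin{lemma}\label{lem:limit}
Suppose that $\int_0^hp^{-1}=\infty$, or that $\lambda>0$ and $\int_0^hq=\infty$. Then $F^N_\ell(\lambda)$ and $F^D_\ell(\lambda)$ have the same limit as $\ell\to h$. This limit equals $-w'(0)/w(0)$ for any positive nonincreasing solution of $(pw')'=\lambda qw$ on $[0,h)$.
\end{lemma}

The lemma applies to $(p_-,q_-)$ for all $\lambda\ge0$. It applies to $(p_+,q_+)$ when $\Theta>0$ and $\lambda>0$. The next lemma is the one-dimensional case of the Pohozaev argument of \cite{PS,CGH}.

\begin{lemma}\label{lem:poho}
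Let $F$ be $F^N_\ell(\lambda)$ or $F^D_\ell(\lambda)$, let $\chi=1-t/\ell$, and let $A,B\ge0$. Consider on $[0,\ell]$ the two functions
\[
\frac1\ell+\chi\frac{p'}p,\qquad-\frac1\ell+\chi\frac{q'}q .
\]
If both are at most $2B$, then $F\le B+\sqrt{B^2+\lambda}\le\sqrt\lambda+2B$. If both are at least $-A$, then $\lambda\le F^2+AF$, and so $F\ge\sqrt\lambda-A/2$.
\end{lemma}

\subsection{Comparison on a tubular neighbourhood}
Recall that $\la Df,f\ra$ is the least Dirichlet energy of an extension of $f$ to $M$.

\begin{proposition}\label{prop:collar}
Assume \textup{(H1)}. Let $(p_1,q_1)$ and $(p_2,q_2)$ be pairs of weights such that on $M_\ell$
\[
\frac{p_1'}{p_1}\le\tr S\le\frac{p_2'}{p_2},\qquad\frac{q_1'}{q_1}\le\tr S-2S\le\frac{q_2'}{q_2}.
\]
Then $F^N_\ell[p_1,q_1](\Delta_\Sigma)\le D\le F^D_\ell[p_2,q_2](\Delta_\Sigma)$ as quadratic forms on $C^\infty(\Sigma)$.
\end{proposition}

\begin{proof}
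By \eqref{eq:logder}, $p_1\le\theta\le p_2$ and $q_1|\xi|_0^2\le\theta|\xi|_t^2\le q_2|\xi|_0^2$. Let $(\varphi_i)$ be an orthonormal basis of eigenfunctions of $\Delta_\Sigma$, and write $u=\sum u_i(t)\varphi_i$ on $M_\ell$. By \eqref{eq:energy},
\[
\sum_i\int_0^\ell\bigl(p_1u_i'^2+\lambda_iq_1u_i^2\bigr)\le\int_{M_\ell}|\nabla u|^2\le\sum_i\int_0^\ell\bigl(p_2u_i'^2+\lambda_iq_2u_i^2\bigr).
\]
For the lower bound, apply the first inequality to the harmonic extension of $f$.

For the upper bound, let $f=\sum f_i\varphi_i$ be a finite sum. Take $u_i=f_iw_i$, where $w_i$ is the minimizer for $F^D_\ell[p_2,q_2](\lambda_i)$, and extend $u$ by zero. The general case follows by density in $H^1(\Sigma)$.
\end{proof}

\subsection{Estimates along single normal geodesics}
Under a Ricci bound, $S$ is controlled only in an integral sense. To keep the sharp constant we integrate along each geodesic before taking a supremum over $\Sigma$. For a function $v\ge0$ on $[0,\ell]$ put
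\begin{gather*}
P^\pm(v)=\sup_{\Sigma}\int_0^\ell v\,\theta^{\pm1}dt,\\
Q^+(v)=\sup_{|\xi|_0=1}\int_0^\ell v\,\theta\,|\xi|_t^2\,dt,\qquad
Q^-(v)=\sup_{|X|_0=1}\int_0^\ell v\,\theta^{-1}|X|_t^2\,dt .
\end{gather*}

\begin{lemma}\label{lem:profile}
Assume \textup{(H1)}. Let $w$ be smooth on $[0,\ell]$, with $w(0)=1$ and $w(\ell)=0$. Then
\[
\sigma_k\le P^+(w'^2)+\lambda_kQ^+(w^2),\qquad
1\le\sigma_k\bigl(P^-(w^2)+\lambda_k^{-1}Q^-(w'^2)\bigr),
\]
the second inequality provided that $\lambda_k>0$.
\end{lemma}

\begin{proof}
The first inequality follows from the min-max principle and \eqref{eq:energy}, with the trial functions $w(t)f$ for $f\in\operatorname{span}(\varphi_1,\dots,\varphi_k)$.

For the second, choose $f$ of unit norm in the span of the first $k$ eigenfunctions of $D$ and orthogonal to $\varphi_1,\dots,\varphi_{k-1}$. Its harmonic extension $u$ has energy at most $\sigma_k$. The vector field $X=\nabla\Delta_\Sigma^{-1}f$ on $\Sigma$ satisfies $\int_\Sigma|X|_0^2\le\lambda_k^{-1}$, and $\int_\Sigma vf=\int_\Sigma dv(X)$ for every smooth $v$. Hence
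\[
1=-\int_0^\ell\frac d{dt}\Bigl(w\int_\Sigma uf\,dV\Bigr)dt=-\int_0^\ell\!\!\int_\Sigma\bigl(wf\,u_t+w'\,d_\Sigma u(X)\bigr)\,dV\,dt .
\]
The Cauchy--Schwarz inequality and \eqref{eq:energy} give
\[
1\le\sigma_k\int_\Sigma\int_0^\ell\bigl(w^2f^2+w'^2|X|_t^2\bigr)\,\theta^{-1}dt\,dV ,
\]
and the claim follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
The eigenvalues of $\tr S-2S$ are the numbers $\sum_{j\ne i}s_j-s_i$. By Lemma \ref{lem:shape}(1),
\[
nb\le\tr S\le na,\qquad(n-1)b-a\le\tr S-2S\le(n-1)a-b .
\]
These bounds are the logarithmic derivatives of $p_\mp$ and $q_\mp$. So Proposition \ref{prop:collar} gives
\[
F^N_\ell[p_-,q_-](\Delta_\Sigma)\le D\le F^D_\ell[p_+,q_+](\Delta_\Sigma).
\]
Let $\ell\to h$, using monotone convergence and, on the left, Lemma \ref{lem:limit}. Since $F_\pm$ are nondecreasing, \eqref{eq:main} follows from the min-max principle.
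\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By \eqref{eq:ab}, the two functions in Lemma \ref{lem:poho} are at most $1/\ell+n\omega$ for $(p_+,q_+)$. They are at least $-n(\omega+1/\ell)$ for $(p_-,q_-)$. Letting $\ell\to h$ gives
\[
F_+(\lambda)\le\cB+\sqrt{\cB^2+\lambda},\qquad\lambda\le F_-(\lambda)^2+\cA F_-(\lambda).
\]
All the assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
If upper curvature bounds are available, nothing is lost by this method. They give a second lower bound $S\ge b_*$ on an interval $[0,\tilde h)$, with $-(\ell-t)b_*\le1$ for $t\le\ell<\tilde h$ \cite[Theorem 12 and Lemma 19]{CGH}. Using $b_*$ in place of $b$ above yields $\cA=n/\tilde h+\omega$. This is at most the value $n/\tilde h+\sqrt{|\alpha|+\kappa^2}$ given after \cite[Theorem 3]{CGH}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
By Lemma \ref{lem:shape}(2) and (3), Proposition \ref{prop:collar} applies with
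\[
(p_1,q_1)=\bigl(\psi^n,\ \psi^{2(n-1)}\phi^{-n}\bigr),\qquad
(p_2,q_2)=\bigl(\phi^n,\ \phi^{n(2n-3)}\psi^{-2(n-1)^2}\bigr).
\]
By \eqref{eq:ab}, Lemma \ref{lem:poho} holds with $A=3n(\omega+1/\ell)$ for the first pair and with $2B=4n^2(\omega+1/\ell)$ for the second. Thus $-A/2\le D-\sqrt{\Delta_\Sigma}\le2B$. Let $\ell\to h$ and use the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Let $\ell=h/2$ and $c=\frac12\sqrt{(n-1)\Theta}$. The letter $C$ stands for constants depending only on $n,\alpha,\kappa,h$.

Fix a normal geodesic. The eigenvalues of $S^\circ$ are bounded in absolute value by $z=\sqrt{(n-1)/n}\,|S^\circ|$. By Lemma \ref{lem:shape}(2), $\int_0^h\psi^2z^2\le4c^2$, and $|\tr S|\le C$ on $[0,\ell]$. In particular $Z(t)=\int_0^tz$ satisfies $Z^2\le Ct$ on $[0,\ell]$. For $|\xi|_0=|X|_0=1$, formulas \eqref{eq:logder} therefore give
\[
\theta^{\pm1}\le1+Ct,\qquad\max\bigl\{\theta|\xi|_t^2,\ \theta^{-1}|X|_t^2\bigr\}\le e^{2Z+Ct}\le1+2Z+Ct .
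\]
Let $\mu\ge1$. Integration by parts, the Cauchy--Schwarz inequality and the bound $\psi^{-2}\le1+Ct$ give
\[
\int_0^\ell2Ze^{-2\mu t}dt\le\frac1\mu\int_0^\ell ze^{-2\mu t}dt\le\frac{2c}\mu\Bigl(\int_0^\ell\frac{e^{-4\mu t}}{\psi^2}\,dt\Bigr)^{1/2}\le\frac c{\mu^{3/2}}+\frac C{\mu^2}.
\]
Consequently
\[
P^\pm(e^{-2\mu t})\le\frac1{2\mu}+\frac C{\mu^2},\qquad Q^\pm(e^{-2\mu t})\le\frac1{2\mu}+\frac c{\mu^{3/2}}+\frac C{\mu^2}.
\]
The function $w=(e^{-\mu t}-e^{-\mu\ell})/(1-e^{-\mu\ell})$ satisfies $0\le w\le e^{-\mu t}$ and $|w'|\le(\mu+1/\ell)e^{-\mu t}$ on $[0,\ell]$. If $\lambda_k\ge1$, Lemma \ref{lem:profile} with $\mu=\sqrt{\lambda_k}$ gives
\[
\sigma_k\le\mu+c\sqrt\mu+C,\qquad\sigma_k\ge\mu\Bigl(1+\frac c{\sqrt\mu}+\frac C\mu\Bigr)^{-1}\ge\mu-c\sqrt\mu-C .
\]
If $\lambda_k<1$, the choice $\mu=1$ gives $0\le\sigma_k\le C$.
\end{proof}

\section{Signed curvature and convexity}\label{sec:signed}

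\begin{proof}[Proof of Corollary \ref{cor:bessel}]
Here $\phi=1$ and $\psi=\rho$, where $\rho=1-t/h$. Put $\beta=h\sqrt\lambda$ with $\lambda>0$. The equations $(p_\mp w')'=\lambda q_\mp w$ become
\[
(\rho^nw_\rho)_\rho=\beta^2\rho^{n-1}w\qquad\text{and}\qquad w_{\rho\rho}=\beta^2w/\rho .
\]
They are solved by
\[
w_-=\rho^{-(n-1)/2}I_{n-1}(2\beta\sqrt\rho),\qquad w_+=\rho^{1/2}I_1(2\beta\sqrt\rho),
\]
whose derivatives in $\rho$ are $\beta\rho^{-n/2}I_n(2\beta\sqrt\rho)$ and $\beta I_0(2\beta\sqrt\rho)$. Both solutions are positive and decreasing in $t$. By Lemma \ref{lem:limit}, $F_\pm(\lambda)=\partial_\rho w_\pm/(hw_\pm)$ at $\rho=1$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\subsection{Optimality of the functions $F_\pm$}
The weights $p_\pm$ and $q_\pm$ are attained by different shape operators. To realize both at once, we use a boundary with an eigenfunction $f$ such that $f^2$ and $|\nabla f|^2$ concentrate in disjoint regions.

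\begin{proof}[Proof of the optimality in Theorem \ref{thm:main}]
Fix $\lambda>0$.

\smallskip\noindent\textbf{Step 1: the boundary.}
For $N\ge1$ and $x\in\R/2\pi\Z$, let
\[
f(x)=\tanh(N\cos x),\qquad
\mathsf r(x)=\frac{N\sin x}{\tanh(N\sin x)\cosh^2(N\cos x)},
\]
and let $\mathsf m(x)=\lambda^{-1}\mathsf r(x+\pi/2)$. The functions $\mathsf r$ and $\mathsf m$ are smooth and positive. Since $-f'/\mathsf r=\tanh(N\sin x)$, we have $-(f'/\mathsf r)'=\lambda\mathsf mf$. As $N\to\infty$,
\[
\mathsf r\,dx\rightharpoonup2(\delta_{\pi/2}+\delta_{-\pi/2}),\qquad\lambda\mathsf m\,dx\rightharpoonup2(\delta_0+\delta_\pi).
\]
Let $\gamma_{\T}$ be a flat metric on $\T^{n-1}$. Give $\Sigma=\Sp^1\times\T^{n-1}$ the metric
\[
g_0=\mathsf{m}\mathsf{r}\,dx^2+\varepsilon^2(\mathsf m/\mathsf r)^{1/(n-1)}\gamma_{\T}.
\]
The Laplacian preserves the functions of $x$ alone, and also the functions with zero mean on every torus. Choose $\varepsilon=\varepsilon(N)$ so small that the latter have Rayleigh quotient at least $N$. A function $v(x)$ has Rayleigh quotient $\int v'^2\mathsf r^{-1}\big/\int v^2\mathsf m$, so $f$ is an eigenfunction with eigenvalue $\lambda$.

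Let $\mathsf R(x)$ be the integral of $\mathsf r$ over a shortest arc from $x$ to $\{0,\pi\}$. If $v(0)=v(\pi)=0$, then $v^2\le\mathsf R\int v'^2\mathsf r^{-1}$. Moreover $\int\mathsf R\mathsf m\to0$, because $\mathsf R$ is bounded and tends to zero uniformly near $0$ and $\pi$. Hence $\lambda_3\to\infty$, and $\lambda_2=\lambda$ for large $N$.

Normalize $f$ in $L^2(\Sigma)$. As $N\to\infty$, the probability measure $f^2dV$ concentrates on $\{x=0,\pi\}$, while $\lambda^{-1}|\nabla f|^2dV$ concentrates on $\{x=\pm\pi/2\}$.

\smallskip\noindent\textbf{Step 2: the collar.}
Since $\Theta>0$, we can take $h'>h$ with $\phi>0$ on $[0,h']$. Let $\tilde\psi$ be defined like $\psi$, with $h'$ in place of $h$. Then $\tilde\psi>0$ on $[0,h]$ and $\tilde\psi'(0)\le-\kappa$. Let $(j_1,j_2)$ be either $(\tilde\psi,\phi)$ or $(\phi,\tilde\psi)$, and put
\[
p=j_2^n,\qquad q=j_2^{n-1}/j_1 .
\]
Fix a smooth function $\zeta(x)\in[0,1]$ which equals $0$ near $0,\pi$ and equals $1$ near $\pm\pi/2$. Put $j=\zeta j_1+(1-\zeta)j_2$. On $[0,h]\times\Sigma$ consider the metric
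\[
dt^2+j(t,x)^2\,\mathsf m\mathsf r\,dx^2+j_2(t)^2\varepsilon^2(\mathsf m/\mathsf r)^{1/(n-1)}\gamma_{\T},
\]
and extend it arbitrarily to the product $M$ of a disc and $\T^{n-1}$. The operator $S$ is diagonal with entries $j'/j$ and $j_2'/j_2$. By \eqref{eq:riccati}, all radial curvatures equal $\alpha$. The principal curvatures are at least $\kappa$, so $M\in\M$.

Here $\theta=jj_2^{n-1}$. With $X$ the $g_0$-gradient of $f$, Step 1 gives, uniformly in $t$,
\begin{equation}\label{eq:conc}
\int_\Sigma f^2\theta^{\pm1}\to p^{\pm1},\qquad
\int_\Sigma\theta|df|_t^2\to\lambda q,\qquad
\int_\Sigma\theta^{-1}|X|_t^2\to\frac\lambda q .
\end{equation}

\smallskip\noindent\textbf{Step 3: the eigenvalue.}
Fix $\ell<h$. The trial functions $w(t)f$ have zero mean on $\Sigma$, so \eqref{eq:conc} gives
\[
\limsup_{N\to\infty}\sigma_2\le F^D_\ell[p,q](\lambda).
\]
Conversely, let $u$ be a Steklov eigenfunction for $\sigma_2$ with unit norm on $\Sigma$, and let $v(t)=\int_\Sigma u(t,\cdot)f\,dV$. The operator inequality of Theorem \ref{thm:main} gives
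\[
\sigma_2\ge F_-(\lambda_3)\bigl(1-v(0)^2\bigr).
\]
Since $F_-(\lambda_3)\ge\sqrt{\lambda_3}-\cA/2\to\infty$, we get $v(0)^2\to1$. Next, $v'=\int_\Sigma u_tf$ and $\lambda v=\int_\Sigma d_\Sigma u(X)$. The Cauchy--Schwarz inequality and \eqref{eq:conc} give
\[
pv'^2+\lambda qv^2\le(1+o(1))\int_\Sigma\bigl(u_t^2+|d_\Sigma u|_t^2\bigr)\,\theta\,dV .
\]
Integrating over $[0,\ell]$ yields $\liminf_{N\to\infty}\sigma_2\ge F^N_\ell[p,q](\lambda)$.

As $h'\to h$, the pair $(p,q)$ converges uniformly on $[0,\ell]$. The limit is $(p_+,q_+)$ for the first choice of $(j_1,j_2)$ and $(p_-,q_-)$ for the second. Finally let $\ell\to h$. By Lemma \ref{lem:limit}, $\sigma_2$ can be made arbitrarily close to $F_+(\lambda)$ and to $F_-(\lambda)$.
\end{proof}

\subsection{Perturbation of a long cylinder}
The remaining constructions use first-order perturbation theory, in the following form.

\begin{lemma}\label{lem:pert}
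Let $(\Sigma,\gamma)$ be a closed manifold, $G$ a trace-free symmetric $2$-tensor on it, and $T$ a bounded smooth function on $[0,\infty)$. For small $\delta>0$, suppose that $(M_\delta,g_\delta)$ has boundary $\Sigma$ and a collar $[0,1/\delta]\times\Sigma$ on which, uniformly,
\[
g_\delta=ds^2+\gamma+2\delta T(s)G+O\bigl(\delta^2(1+s)\bigr).
\]
Let $\mu^2>0$ be an eigenvalue of $\gamma$, with eigenspace $V$ and indices $k_-\le k\le k_+$. Let $\beta_k$ be the eigenvalues of the form $\G(f)=\int_\Sigma G(\nabla f,\nabla f)$ on $V$. Then, up to $O(\delta^2)$, the numbers $\sigma_k(M_\delta)$ and $\sqrt{\lambda_k(\partial M_\delta)}$ for $k_-\le k\le k_+$ are the increasing rearrangements of
\[
\mu-2\delta\beta_k\int_0^\infty Te^{-2\mu s}ds\qquad\text{and}\qquad\mu-\delta\beta_k\frac{T(0)}\mu,
\]
respectively.
\end{lemma}

\begin{proof}
Since $G$ is trace-free, the boundary volume element is $(1+O(\delta^2))dV_\gamma$. We may therefore use the norm of $L^2(\gamma)$. Let $\E_\delta$ and $\E_0$ be the Dirichlet energies on the collar for $g_\delta$ and for $ds^2+\gamma$. Then $|\E_\delta-\E_0|\le C\delta\E_0$, and more precisely
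\begin{equation}\label{eq:firstorder}
(\E_\delta-\E_0)(u)=-2\delta\int T\,G(\nabla_\Sigma u,\nabla_\Sigma u)+O(\delta^2)\int(1+s)|\nabla u|^2 .
\end{equation}
Let $\Lambda_\delta(f)$ and $\Lambda_0(f)$ be the minima of these energies over extensions of $f$, with either the free or the zero condition at $s=1/\delta$. The Steklov eigenvalues lie between the eigenvalues of the two resulting forms $\Lambda_\delta$. So it suffices to prove the expansion for each of them.

The form $\Lambda_0$ is diagonal in an eigenbasis of $\gamma$, with eigenvalues $\sqrt\lambda\tanh(\sqrt\lambda/\delta)$ or $\sqrt\lambda\coth(\sqrt\lambda/\delta)$. These are within $\delta$ of $\sqrt\lambda$, and on $V$ they are exponentially close to $\mu$. The form $W=\Lambda_\delta-\Lambda_0$ satisfies $|W|\le C\delta\Lambda_0$.

Let $u_f$ be the minimizer for $\Lambda_0(f)$. Any competitor $u_f+v$ has $\E_0(u_f,v)=0$, and so
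\begin{align*}
\E_\delta(u_f+v)&\ge\E_\delta(u_f)-2C\delta\sqrt{\E_0(u_f)\E_0(v)}+\tfrac12\E_0(v)\\
&\ge\E_\delta(u_f)-2C^2\delta^2\E_0(u_f).
\end{align*}
Thus $W(f)=(\E_\delta-\E_0)(u_f)+O(\delta^2)\Lambda_0(f)$. For $f\in V$, the function $u_f$ equals $e^{-\mu s}f$ up to an exponentially small error. Then \eqref{eq:firstorder} gives
\[
W|_V=-2\delta\Bigl(\int_0^\infty Te^{-2\mu s}ds\Bigr)\G+O(\delta^2).
\]

For $f\in V$, $f^\perp\perp V$ and $\varepsilon>0$, we have
\[
2|W(f,f^\perp)|\le\varepsilon\Lambda_0(f^\perp)+C^2\varepsilon^{-1}\delta^2\Lambda_0(f).
\]
For small $\delta$, the form $\Lambda_\delta$ therefore lies between the two block diagonal forms
\[
(\Lambda_0+W\pm C_\varepsilon\delta^2)|_V\oplus(1\pm2\varepsilon)\Lambda_0|_{V^\perp}.
\]
Fix $\varepsilon$ so small that each eigenvalue of the second block stays on its own side of $\mu$, at a definite distance. The min-max principle now gives the expansion of $\sigma_k$.

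The same block argument applies to the Dirichlet form of the boundary. On $V$ that form equals $\mu^2-2\delta T(0)\G+O(\delta^2)$, which gives the expansion of $\sqrt{\lambda_k}$.
\end{proof}

\subsection{Lower bounds on the Ricci curvature}
In this subsection $n\ge2$, $\Theta>0$, and $\gamma$ is the metric of the unit sphere $\Sp^n$. We shear a small round sphere inside a layer whose thickness is comparable to its radius. The intrinsic curvature of the sphere absorbs the resulting tangential error terms.

\begin{proposition}\label{prop:shear}
Let $G$ be a trace-free symmetric $2$-tensor on $\Sp^n$ with $|G|<1$. Let $\eta\in C_c^\infty(0,\infty)$ satisfy $\int\eta=0$ and $0<\int\eta^2<n\Theta$. For small $r>0$ there is a metric of class $\M'$ on the ball, with boundary $(\Sp^n,r^2\gamma)$ and all principal curvatures equal to $\kappa$, which has the following properties.
\begin{enumerate}
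\item In the notation of Lemma \ref{lem:pert}, as $r\to0$ the numbers $(\sigma_k-\sqrt{\lambda_k})/\lambda_k^{1/4}$, for $k_-\le k\le k_+$, converge to the increasing rearrangement of
\[
-\beta_k\,\mu^{-3/2}\int_0^\infty\eta(s)e^{-2\mu s}ds .
\]
\item If $|G|^2+|\dv G|^2<1$, then $\Ric\ge n\alpha$ on $M_h$. If in addition $\alpha=\kappa=0$, then $\Ric\ge0$ on the whole ball.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T(s)=\int_0^s\eta$, which has compact support, and $\tau(t)=\sqrt r\,T(t/r)$. Then $\tau'^2$ is supported in an interval $[0,Cr]$, and its integral is $\int\eta^2$. Let $j$ solve
\[
j''+\Bigl(\alpha+\frac{\tau'^2}n\Bigr)j=0,\qquad j(0)=1,\quad j'(0)=-\kappa .
\]
On $[0,Cr]$ we have $j=1+O(r)$, and $j'$ drops by $\frac1n\int\eta^2+O(r)$. Hence $j'$ is bounded on $[0,h]$, and $j$ converges uniformly to $(1-\vartheta)\phi+\vartheta\psi$, where $\vartheta=\int\eta^2/(n\Theta)<1$. This limit is positive on $[0,h]$, so $j$ is bounded below for small $r$.

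Regard $G$ as an endomorphism, and on $[0,h]\times\Sp^n$ set
\[
g=dt^2+r^2j(t)^2\,\gamma\bigl(e^{2\tau(t)G}\,\cdot\,,\,\cdot\,\bigr).
\]
Extend $g$ arbitrarily to the ball. Then $S=j'/j+\tau'G$, which equals $-\kappa$ at $t=0$. By \eqref{eq:riccati},
\[
\Ric(\nu,\nu)=-nj''/j-\tau'^2|G|^2=n\alpha+\tau'^2(1-|G|^2).
\]
So the metric is of class $\M'$.

With $s=t/r$ and $\delta=\sqrt r$, we have $j=1+O(\delta^2s)$. Hence $r^{-2}g$ satisfies the hypothesis of Lemma \ref{lem:pert}. Since $\lambda_k=\mu^2/r^2$ and $2\int Te^{-2\mu s}=\mu^{-1}\int\eta e^{-2\mu s}$, scaling back gives (1).

For (2), note that $(rj)^{-2}g_t\to\gamma$ smoothly, uniformly in $t$. Also $\tr S$ is bounded and constant on each level set, $S=O(r^{-1/2})$, and $S'=O(r^{-3/2})$. By \eqref{eq:gauss}, a unit vector $e\perp\nu$ satisfies
\[
|\Ric(\nu,e)|\le|\tau'|\,\frac{|\dv G|+o(1)}{rj},\qquad\Ric(e,e)-n\alpha=\frac{n-1+o(1)}{(rj)^2}.
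\]
Since $|\dv G|^2<1-|G|^2$ on the compact sphere and $n-1\ge1$, for small $r$ we obtain
\[
\Ric(\nu,e)^2\le\bigl(\Ric(\nu,\nu)-n\alpha\bigr)\bigl(\Ric(e,e)-n\alpha\bigr).
\]
Both factors are nonnegative, so $\Ric\ge n\alpha$ on the collar.

Finally let $\alpha=\kappa=0$. For $t\ge Cr$ the metric is $dt^2+\varrho^2\gamma$, where $\varrho=rj$ is affine with slope in $(-1,0)$. Continue $\varrho$ beyond $h$ as a smooth concave function which has slope $-1$ near its first zero. This closes up the ball smoothly. The sectional curvatures of the added part are nonnegative, because $-\varrho''/\varrho\ge0$ and $(1-\varrho'^2)/\varrho^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Take $\alpha=\kappa=0$ and $h=1$. Let $x_1,\dots,x_{n+1}$ be the coordinate functions on $\Sp^n$. They span the eigenspace with $\mu^2=n$, $k_-=2$ and $k_+=n+2$. Let $G$ be a small positive multiple of the trace-free part of $dx_1\otimes dx_1$. Then $\G(x_1)>0$, while $\sum_i\G(x_i)=\int\tr G=0$. So $\G$ has eigenvalues of both signs. Apply Proposition \ref{prop:shear} with any admissible $\eta$ such that $\int\eta e^{-2\mu s}\neq0$.
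\end{proof}

To reach the optimal coefficient we need a better tensor.

\begin{lemma}\label{lem:tensor}
Let $\Gamma\subset\Sp^n$ be a great circle with unit tangent $\dot\Gamma$, and let $c'<\sqrt{(n-1)/n}$. There is a trace-free $G$ with $|G|<1$ such that $G(\dot\Gamma,\dot\Gamma)>c'$ along $\Gamma$. If $n\ge3$, one can also require $|G|^2+|\dv G|^2<1$.
\end{lemma}

\begin{proof}
If $n=2$, let $(e^1,e^2)$ be an orthonormal coframe near $\Gamma$ with $e^1(\dot\Gamma)=1$. Cut off a multiple, slightly less than $1/\sqrt2$, of $e^1\otimes e^1-e^2\otimes e^2$.

Let $n\ge3$. Near $\Gamma$ use the coordinates $(\vartheta,x)\mapsto(\sqrt{1-|x|^2}\,e^{i\vartheta},x)$, with $x\in\R^{n-1}$. Then $\gamma=d\vartheta^2+|dx|^2+O(|x|^2)$, and the first derivatives of its coefficients are $O(|x|)$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\varepsilon>0$ put $\Phi=\frac12|x|^2\zeta(\varepsilon\log|x|)$. With $\nabla^2\Phi$ the Euclidean Hessian, define
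\[
\hat G=(n-2)(\tr\nabla^2\Phi)\,d\vartheta^2+\nabla^2\Phi-(\tr\nabla^2\Phi)\,|dx|^2 .
\]
This tensor is trace-free and divergence-free for the flat metric $d\vartheta^2+|dx|^2$. It is supported in $\{|x|\le e^{-1/\varepsilon}\}$, its first derivatives are $O(1/|x|)$ uniformly in $\varepsilon$, and
\[
\hat G=(n-2)\,\zeta(\varepsilon\log|x|)\,\bigl((n-1)\,d\vartheta^2-|dx|^2\bigr)+O(\varepsilon).
\]
Hence the $\gamma$-trace-free part of $\hat G$ differs from $\hat G$ by $O(|x|^2)$, and its $\gamma$-divergence is $O(|x|)=O(e^{-1/\varepsilon})$. The tensor $(n-1)d\vartheta^2-|dx|^2$ has norm $\sqrt{n(n-1)}$. So for small $\varepsilon$ it suffices to divide this trace-free part by a number slightly larger than $(n-2)\sqrt{n(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $c'<\sqrt{(n-1)/n}$ with $\frac12c'\sqrt{n\Theta}>c$, and take $G$ from Lemma \ref{lem:tensor}. Let $\Gamma=\{|z|=1\}$, where $z=x_1+ix_2$. The function $z^N$ is a spherical harmonic with eigenvalue $\mu^2=N(N+n-1)$. Summing over its real and imaginary parts, we see that the largest eigenvalue $\beta_{\max}$ of $\G$ on this eigenspace satisfies
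\[
\frac{\beta_{\max}}{\mu^2}\ge\frac{\int|z|^{2N-2}\,G(\nabla z,\nabla\bar z)}{\int|z|^{2N-2}\,|\nabla z|^2}.
\]
As $N\to\infty$, the right-hand side tends to the mean of $G(\dot\Gamma,\dot\Gamma)$ over $\Gamma$. Fix $N$ such that $\beta_{\max}>c'\mu^2$.

The functions $\eta\in C_c^\infty(0,\infty)$ with zero integral are dense in $L^2(0,\infty)$, and $\|e^{-2\mu s}\|_{L^2}=1/(2\sqrt\mu)$. So there is an admissible $\eta$ for which $\int\eta e^{-2\mu s}$ is as close as we like to $\mp\sqrt{n\Theta}/(2\sqrt\mu)$. Proposition \ref{prop:shear}(1) then gives the required inequality for small $r$, with $k=k_\pm$. Also $\lambda_k=\mu^2/r^2\to\infty$.

For $n\ge3$, Proposition \ref{prop:shear}(2) gives $\Ric\ge n\alpha$ on $M_h$. For $n=2$ it does so once $G$ is multiplied by a small positive constant, which multiplies the limits in Proposition \ref{prop:shear}(1) by the same constant.
\end{proof}

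\subsection{Ricci-flat examples}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $z=s+ix$, with $0\le s\le3/\delta^2$ and $x\in\R/4\pi\Z$. Let $v=y_1+iy_2$, with $y_1,y_2\in\R/2\pi\Z$. Put $\zeta=\delta e^{-z}$ and
\[
g_\delta=(1-|\zeta|^2)\,|dz|^2+\frac{|dv+\zeta\,d\bar v|^2}{1-|\zeta|^2}.
\]
The form $\Omega=dz\wedge(dv+\zeta\,d\bar v)$ is closed, since $\zeta$ is holomorphic in $z$, and it has constant norm. It defines a complex structure for which $g_\delta$ is Hermitian, with fundamental form
\[
\tfrac i2\bigl((1-|\zeta|^2)\,dz\wedge d\bar z+dv\wedge d\bar v\bigr).
\]
This form is closed too. So $g_\delta$ is K\"ahler with a holomorphic volume form of constant norm, and is therefore Ricci-flat. For $n>3$, take the product with a fixed flat torus of dimension $n-3$.

Lemma \ref{lem:pert} applies with $\gamma$ the flat metric on the two boundary tori and $T(s)=e^{-s}$. The tensor $G$ vanishes on the component $s=3/\delta^2$, and on the component $s=0$ it is
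\[
G=\operatorname{Re}(e^{-ix}d\bar v^2)=\cos x\,(dy_1^2-dy_2^2)-2\sin x\,dy_1dy_2 .
\]
Take $\mu^2=5/4$. On the component $s=0$, the eigenfunctions $\cos(x/2)\cos y_1$ and $\sin(x/2)\cos y_1$ give $\G>0$ and $\G<0$ respectively. So the $\beta_k$ take both signs. The coefficients of $\delta\beta_k$ in Lemma \ref{lem:pert} are $-2/(2\mu+1)$ and $-1/\mu$. Both are negative, so if the $\beta_k$ are listed in decreasing order, then
\[
\sigma_k-\sqrt{\lambda_k}=\frac{\delta\beta_k}{\mu(2\mu+1)}+O(\delta^2).
\]

The level sets of $s$ are parallel and have volume density $\sqrt{1-|\zeta|^2}$. Hence $|\tr S|=|\zeta|^2(1-|\zeta|^2)^{-3/2}\le2\delta^2$ for small $\delta$. The rescaled metric $\delta^4g_\delta$ therefore has $|H|\le2/n\le1$, and its rolling radius is at least $\frac32\sqrt{1-\delta^2}\ge1$. For this metric $\sigma_k-\sqrt{\lambda_k}=\beta_k/(\delta\mu(2\mu+1))+O(1)$. Let $\delta\to0$.
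\end{proof}

\subsection{The explicit constants}

\begin{example}
Give $[0,2h]\times\T^n$ the metric $dt^2+e^{2\omega t}\gamma$, with $\gamma$ flat and very small. It has constant curvature $-\omega^2$, principal curvatures $\pm\omega$ and rolling radius $h$. Here $\lambda_2=0$. The second Steklov eigenfunction depends only on $t$, and $\sigma_2=n\omega\coth(n\omega h)$, which is to be read as $1/h$ when $\omega=0$. So \eqref{eq:CGH} forces $2\cB\ge\max\{1/h,n\omega\}$. Thus both coefficients in $2\cB=1/h+n\omega$ are optimal, even in constant curvature. In particular $\cB$ must depend on $n$, a point left open in \cite{CGH}.

Next let $M$ be the product of a Euclidean $n$-ball of radius $h$ with a long circle. Functions of the circle variable give $\sigma_3\le h\lambda_3/n$, and $\lambda_3\to0$ as the circle grows. So \eqref{eq:CGH} forces $\cA\ge n/h$.
\end{example}

\section{Appendix: equations in dimension one}

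\begin{proof}[Proof of Lemma \ref{lem:riccati}]
The function $v=\exp\int_0^ty$ is positive on $[0,h)$ and satisfies $v''+\alpha v\le0$. So if $j''+\alpha j=0$, then $v'j-vj'$ is nonincreasing as long as $j\ge0$.

For (1), take $j=\phi$. Then $v'\phi-v\phi'\le0$ at $t=0$, and hence up to the first zero of $\phi$. On that interval $y\le a$ and $0<v\le\phi$, so $\phi$ has no zero in $[0,h)$.

For (2), let $h'<h$ and take $j$ with $j(0)=1$ and $j(h')=0$. At $h'$ we have $v'j-vj'=-vj'>0$. Hence $y>j'/j$ on $[0,h')$. Let $h'\to h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
The minimizers $w_N$ and $w_D$ solve $(pw')'=\lambda qw$, with $w_N'(\ell)=0$ and $w_D(\ell)=0$. The minimal values are $-w_N'(0)$ and $-w_D'(0)$. By truncation, the minimizers take values in $[0,1]$. So their fluxes $-pw'$ are nonincreasing and nonnegative. Constancy of the Wronskian gives
\[
F^D_\ell-F^N_\ell=w_N(\ell)\cdot(-pw_D')(\ell).
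\]
From $\int_0^\ell(-w_D')=1$ and $\lambda\int_0^\ell qw_N=F^N_\ell\le F_\ell^D$ we obtain
\[
(-pw_D')(\ell)\le\min\Bigl\{F^D_\ell,\Bigl(\int_0^\ell p^{-1}\Bigr)^{-1}\Bigr\},\qquad\lambda\,w_N(\ell)\int_0^\ell q\le F^D_\ell .
\]
Since $w_N(\ell)\le1$ and $F^D_\ell$ decreases in $\ell$, the difference tends to zero under either hypothesis.

Now let $w$ be a positive nonincreasing solution with $w(0)=1$. Its Wronskians with $w_N$ and $w_D$ give
\[
-w'(0)-F^N_\ell=-(pw'w_N)(\ell)\ge0,\qquad F^D_\ell+w'(0)=-(pww_D')(\ell)\ge0 .
\]
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poho}]
Let $w$ be the minimizer, and put $E=pw'^2-\lambda qw^2$. Then $E(0)=F^2-\lambda$ and $E'=-p'w'^2-\lambda q'w^2$. Since $\chi(0)=1$ and $\chi(\ell)=0$,
\[
F^2-\lambda=-\int_0^\ell(\chi E)'=\int_0^\ell\Bigl[\Bigl(\frac1\ell+\chi\frac{p'}p\Bigr)pw'^2+\Bigl(-\frac1\ell+\chi\frac{q'}q\Bigr)\lambda qw^2\Bigr]dt .
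\]
Because $F=\int_0^\ell(pw'^2+\lambda qw^2)$, the right-hand side is at most $2BF$ in the first case and at least $-AF$ in the second.
\end{proof}

\end{document}
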